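# Policy Gradient with Deep Residual Controllers Is Globally Convergent for Linear–Convex Stochastic Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article proves a global convergence theorem for policy gradient with a nonlinear neural controller, in every state and input dimension. The plant is linear with Gaussian noise, the discounted cost is convex, and the input is confined to a compact convex set. Over nonlinear policies, even a quadratic cost can have suboptimal local minima. We show that gradient dominance holds uniformly over all smooth policies once perturbations of the policy's output are combined with warps of its input. The first blocks of a deep residual network generate both kinds of perturbation. This yields a Polyak–Łojasiewicz (PL) type inequality in the weights, whose constant decays only like the reciprocal of the distance from initialization. Consequently, projected gradient descent on all weights of a sufficiently wide and deep softmax residual network reaches any prescribed accuracy, even with bounded gradient errors. No regularization or randomization of the actions is needed. The result applies to the multivariable linear quadratic regulator (LQR), with or without input constraints. The required network sizes are finite but not efficient.

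## 1 Introduction

Feedback laws are often computed by writing the controller as a neural network and running gradient descent on the closed-loop cost [10, 19]. On benchmark problems with a computable optimum, this procedure has been observed to come very close to it [2]. Theory explains such behavior mainly for linear gains, where the LQR cost is gradient dominated [9], and deep policies are among the open directions in the survey [13]. We address the following question. Does policy gradient on the weights of a nonlinear network find a globally optimal controller for the multivariable LQR and, more generally, for linear plants with convex costs and input constraints?

The available answers are partial. Networks with linear activations are treated in [8]. For ReLU controllers, Rodriguez-Gil and Uribe [18] prove geometric convergence on a scalar deterministic plant, and [24] studies a scalar constrained problem. In [18] the network reduces to two gains, a reduction that is special to dimension one. Nearly linear–quadratic problems are handled in [11] by staying close to the linear solution. Other neural guarantees concern randomized policies and require approximation, distribution-shift or convergence hypotheses [1, 22]. In continuous time, [17, 23] analyze updates in function space rather than in the weights of a network.

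The general framework of Bhandari and Russo [5] needs closure under policy improvement and a one-step problem without suboptimal stationary points. The second condition fails here. The action-value function of a nonlinear policy can have several local minima, and Example 1 turns this into a suboptimal local minimum of a quadratic control problem. That policy has a jump which small changes of the action cannot move.

Our remedy is to perturb the argument of the policy as well as its value. The control problem is convex in the input process, and we realize the segment toward a nearly optimal input process by a warp of the state and a correction of the action. Both are conditional expectations given the state. Gaussian noise makes them smooth, with bounds that do not depend on the policy. Deriving gradient dominance from a convex reformulation is familiar for linear gains [20], and combining warps with additive corrections is the idea of metamorphosis in shape analysis [21].

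Residual networks contain these perturbations. The use of near-identity blocks to realize functional descent directions goes back to [4]; see also [15, 16]. Mean-field analyses of deep residual networks give local convergence, or optimality conditional on convergence, as discussed in [3]. Our network need not remain close to the identity as a whole. At distance $r$ from initialization, about $r^{-2}$ leading blocks are still close to it, and they suffice to bound the gradient below by a multiple of $1/r$, down to a scale set by the depth. This is a quantitative form of Cerami's weighted compactness condition [6]. We absorb gradient errors into this lower bound, as Cui, Jiang, Sontag and Braatz [7] do for nonlinear PL inequalities.

The article makes three contributions. First, it establishes gradient dominance uniformly over smooth nonlinear policies, with no distribution-mismatch coefficient (Theorem 1). Second, it proves global convergence of end-to-end training for a finite residual network (Theorem 2). Third, it deduces global convergence of a nonlinear neural controller for the LQR in every dimension (Corollary 1). To our knowledge, the last two are the first such guarantees for deterministic nonlinear neural policies beyond scalar plants.

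Section 2 collects notation and standard facts. Section 3 studies the cost as a function of the policy, and Section 4 studies the training algorithm. The LQR is treated in Section 5, and Section 6 concludes.

## 2 Notations and Facts

We write $|\cdot|$ for the Euclidean norm of vectors, matrices and arrays, $a\cdot b$ for the corresponding inner product, and $D$ for differentiation in the state. Put
$$\langle x\rangle=1+|x|,\qquad \|f\|_p=\sup_{x\in\mathbb R^n}\frac{|f(x)|}{\langle x\rangle^p}.$$
A function has polynomial growth if $\|f\|_p<\infty$ for some $p$. The standard Gaussian density is $\mathsf n$, and $\bar f(z)=\mathbb E f(z+w)$ with $w\sim\mathcal N(0,I_n)$. The softmax map is denoted by $\mathrm{sm}$; all its derivatives are bounded.

**Lemma 1 (Gaussian smoothing).** *For Borel $f$ with $\|f\|_p<\infty$, the function $\bar f$ is smooth and*
$$\|\bar f\|_p+\|D\bar f\|_p+\|D^2\bar f\|_p\le C_p\|f\|_p .$$
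*If $f$ is $C^1$ and $Df$ also has polynomial growth, then $D\bar f(z)=\mathbb E\,Df(z+w)=\mathbb E[f(z+w)w^\top]$.*

This follows by differentiating the density and integrating by parts.

**Lemma 2 (Chebyshev's sum inequality).** *If the probability weights $\psi_1,\dots,\psi_M$ are a nonincreasing function of the numbers $t_1,\dots,t_M$, then $\sum_i\psi_it_i\le M^{-1}\sum_it_i$.*

**Lemma 3 ([12, Theorem 4.2.3]).** *Consider a discounted Markov decision process on $\mathbb R^n$ with a compact action set and a continuous nonnegative cost. Suppose that the one-step expectation of every bounded Borel function is continuous in the state and action, and that some policy has finite cost from every state. Then a stationary deterministic Borel policy is optimal among all causal policies, from every initial state.*

## 3 Gradient Dominance over Nonlinear Policies

### 3.1 Preliminaries of the Control Problem

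Consider
$$x_{t+1}=Ax_t+Bu_t+w_{t+1},\qquad x_0=z_0+w_0,\qquad u_t\in\mathcal U\subset\mathbb R^m. \tag{1}$$
The $w_t$ are independent $\mathcal N(0,I_n)$ vectors, and $z_0$ is independent of them with $\mathbb Ee^{|z_0|}<\infty$. Any positive definite noise covariance reduces to $I_n$ by a change of coordinates. For $\gamma\in(0,1)$, the cost is
$$J=(1-\gamma)\,\mathbb E\sum_{t\ge0}\gamma^tc(x_t,u_t).$$

**Assumption 1.** The spectral radius of $A$ is at most one. The set $\mathcal U$ is compact and convex and contains $0$. The function $c\ge0$ is convex and $C^2$, and its Hessian has polynomial growth.

Unstable plants are covered in Section 5 through a stabilizing baseline. A nonsmooth convex state cost $c_0(x)\ge0$ of polynomial growth may be added to $c$, because replacing it by $\gamma\bar c_0(Ax+Bu)$ changes $J$ only by a constant.

Let $J^*$ be the infimum of $J$ over all causal controls. A *policy* is a Borel map $\pi:\mathbb R^n\to\mathcal U$. Let $\Pi^1$ be the set of $C^1$ policies with bounded Jacobian. In this section, **constants never depend on the policy $\pi$**.

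Take an independent time $\tau$ with $\mathbb P(\tau=t)=(1-\gamma)\gamma^t$, and let $\mu_\pi$ be the law of $x_\tau$ under $\pi$. Put
$$z_t=x_t-w_t,\qquad N=1+\tau+|z_0|+\sum_{s<\tau}|w_s|.$$
Since $|A^t|\le C(1+t)^n$ and $\mathcal U$ is bounded, there is $a>0$ such that
$$|z_\tau|\le CN^{n+1},\qquad \mathbb Ee^{aN}<\infty. \tag{2}$$
The vector $w_\tau$ is standard Gaussian and independent of $(\tau,z_0,w_0,\dots,w_{\tau-1})$. Hence $\mu_\pi$ has a density, and each of its moments is bounded uniformly in $\pi$. The same growth bound on $A^t$ shows that
$$\mathcal R^\pi f(x)=\mathbb E\Big[\sum_t\gamma^tf(x_t)\,\Big|\,x_0=x\Big]$$
satisfies $\|\mathcal R^\pi f\|_p\le C_p\|f\|_p$.

Define
$$V^\pi=\mathcal R^\pi\big[c(\cdot,\pi(\cdot))\big],\qquad \mathcal Q^\pi(x,u)=c(x,u)+\gamma\bar V^\pi(Ax+Bu),$$
$$g^\pi(x)=\nabla_u\mathcal Q^\pi(x,\pi(x)),\qquad \ell_\pi(v)=\int g^\pi\cdot v\,d\mu_\pi .$$
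By Lemma 1, there is $p_0$ such that $V^\pi$, and the first two derivatives of $\mathcal Q^\pi$ on $\mathbb R^n\times\mathcal U$, are bounded by $C\langle x\rangle^{p_0}$.

The next lemma is a uniform version of the deterministic policy gradient theorem [19].

**Lemma 4.** *For all policies $\pi,\pi'$ and all $p\ge0$,*
$$|J(\pi')-J(\pi)-\ell_\pi(\pi'-\pi)|\le C_p\|\pi'-\pi\|_p^2. \tag{3}$$
*Moreover, $\inf_{\pi\in\Pi^1}J(\pi)=J^*$.*

**Proof.** For Borel $v$ of polynomial growth, telescoping gives
$$(1-\gamma)\mathbb Ev(x_0)=\int\big[v(x)-\gamma\bar v(Ax+B\pi'(x))\big]d\mu_{\pi'}. \tag{4}$$
With $v=V^\pi$, this is the performance difference identity [14]:
$$J(\pi')-J(\pi)=\int\big[\mathcal Q^\pi(x,\pi'(x))-\mathcal Q^\pi(x,\pi(x))\big]d\mu_{\pi'}. \tag{5}$$
By Taylor's formula, the right side equals $\int f\,d\mu_{\pi'}+O(\|\pi'-\pi\|_p^2)$, where $f=g^\pi\cdot(\pi'-\pi)$ satisfies $\|f\|_{p+p_0}\le C\|\pi'-\pi\|_p$. Taking $v=\mathcal R^\pi f$ in (4) yields
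$$\int f\,d\mu_{\pi'}-\int f\,d\mu_\pi=\gamma\int\big[\bar v(Ax+B\pi')-\bar v(Ax+B\pi)\big]d\mu_{\pi'}.$$
This is $O(\|\pi'-\pi\|_p^2)$ by Lemma 1, which proves (3).

Lemma 3 provides an optimal policy $\pi^*$. Its mollifications $\pi_r$ belong to $\Pi^1$ and converge to $\pi^*$ almost everywhere as $r\to0$. By (5) and dominated convergence,
$$|J(\pi^*)-J(\pi_r)|\le C\int\langle x\rangle^{p_0}|\pi^*-\pi_r|\,d\mu_{\pi^*}\to0. \qquad\square$$

Convexity of $c$ does not exclude suboptimal local minima over policies.

**Example 1.** Let $n=m=1$, $A=0$, $B=6$, $\gamma=0.9$, $\mathcal U=[0,1]$ and $c=x^2+u^2$. The zero policy is the only optimal one, up to null sets. For $\pi^\circ=\mathbf 1_{[0,6]}$, the Bellman equation gives
$$V^{\pi^\circ}(x)=x^2+\kappa\pi^\circ(x)+\text{const},\qquad \kappa=1+\gamma\big(\bar V^{\pi^\circ}(6)-\bar V^{\pi^\circ}(0)\big).$$
Since $\mathbb P(6+w\in[0,6])=\mathbb P(w\in[0,6])$, we get $\kappa=1+36\gamma$. Put $\vartheta=\mathsf n(0)-\mathsf n(6)>0.39$. Then, for every $x$,
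$$\partial_u\mathcal Q^{\pi^\circ}(x,0)=5.4\,\kappa\vartheta>0,\qquad \partial_u\mathcal Q^{\pi^\circ}(x,1)=\kappa(2-5.4\,\vartheta)<0.$$
Thus both endpoints of $\mathcal U$ are local minima of $\mathcal Q^{\pi^\circ}(x,\cdot)$, which depends on $x$ only through an additive term. By (5), the suboptimal policy $\pi^\circ$ is a local minimum of $J$ in the supremum norm.

### 3.2 Gradient Dominance with Input Warps

For a vector field $\xi$ and a policy $\phi$, the maps
$$x\mapsto(1-s)\,\pi(x+s\xi(x))+s\,\phi(x),\qquad s\in[0,1],$$
are policies. Their velocity at $s=0$ is $D\pi\,\xi+\phi-\pi$. We measure such perturbations by
$$\|(\xi,\phi)\|_p=\|\xi\|_p+\|D\xi\|_p+\|\phi\|_p.$$
Although $D\pi$ may be arbitrarily large, the effect of a warp on the cost is bounded.

**Lemma 5.** *For $\pi\in\Pi^1$, any $C^1$ field $\xi$ and any Borel $\phi:\mathbb R^n\to\mathbb R^m$,*
$$|\ell_\pi(D\pi\,\xi+\phi)|\le C_p\|(\xi,\phi)\|_p .$$

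**Proof.** The bound for $\ell_\pi(\phi)$ is immediate. Since $V^\pi(x)=\mathcal Q^\pi(x,\pi(x))$, the function $V^\pi$ is $C^1$, its gradient has polynomial growth, and
$$\nabla V^\pi=\nabla_x\mathcal Q^\pi(\cdot,\pi)+D\pi^\top g^\pi. \tag{6}$$
Apply Lemma 1 to $V^\pi\xi$, conditionally on $z_\tau$. With all functions evaluated at $x_\tau$, this gives
$$\ell_\pi(D\pi\,\xi)=\mathbb E\big[V^\pi\,(w_\tau\cdot\xi-\operatorname{div}\xi)-\nabla_x\mathcal Q^\pi\cdot\xi\big].$$
The right side no longer contains $D\pi$, and the uniform moment bounds finish the proof. $\square$

**Theorem 1.** *For every $\varepsilon>0$ there are constants $q\ge 0$ and $C_\varepsilon$ with the following property. Each $\pi\in\Pi^1$ admits a $C^2$ field $\xi$ and a $C^1$ policy $\phi$ such that*
$$J(\pi)-J^*\le\varepsilon-\ell_\pi(D\pi\,\xi+\phi-\pi), \tag{7}$$
$$\|\xi\|_q+\|D\xi\|_q+\|D^2\xi\|_q+\|D\phi\|_q\le C_\varepsilon. \tag{8}$$

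**Proof.** Fix $\hat\pi\in\Pi^1$ with $J(\hat\pi)\le J^*+\varepsilon$. Run $\pi$ and $\hat\pi$ with the same initial state and the same noise. Call the trajectories $(x_t,u_t)$ and $(\hat x_t,\hat u_t)$, and set $\Delta_t=x_t-\hat x_t$. Then
$$\Delta_0=0,\qquad \Delta_{t+1}=A\Delta_t+B(u_t-\hat u_t),$$
so $\Delta_{t+1}$ does not depend on $w_{t+1}$.

*Step 1: proof of (7).* Drop the superscript $\pi$. Let $\lambda_t=\nabla\bar V(z_{t+1})$. By Lemma 1, this is the conditional expectation of $\nabla V(x_{t+1})$ given the history up to time $t$. At $(x_t,u_t)$, the definition of $g$ and (6) read
$$g=\nabla_uc+\gamma B^\top\lambda_t,\qquad \nabla V=\nabla_xc+\gamma A^\top\lambda_t+D\pi^\top g.$$
Multiply these by $u_t-\hat u_t$ and $\Delta_t$, respectively, and add:
$$\nabla_xc\cdot\Delta_t+\nabla_uc\cdot(u_t-\hat u_t)=\nabla V(x_t)\cdot\Delta_t-\gamma\lambda_t\cdot\Delta_{t+1}+g\cdot(u_t-\hat u_t-D\pi\,\Delta_t).$$
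By convexity, the left side is at least $c(x_t,u_t)-c(\hat x_t,\hat u_t)$.

Take expectations and sum with weights $(1-\gamma)\gamma^t$. The first two terms on the right telescope to zero, because $\Delta_0=0$ and all expectations grow at most polynomially in $t$. Therefore
$$J(\pi)-J(\hat\pi)\le\mathbb E\big[g(x_\tau)\cdot\big(\pi(x_\tau)-\hat u_\tau-D\pi(x_\tau)\Delta_\tau\big)\big].$$
Conditioning on $x_\tau$ gives (7), with
$$\xi(x)=\mathbb E[\Delta_\tau\mid x_\tau=x],\qquad \phi(x)=\mathbb E[\hat u_\tau\mid x_\tau=x].$$
Convexity of $\mathcal U$ gives $\phi(x)\in\mathcal U$.

*Step 2: proof of (8).* For a function $H$ of $(\tau,z_0,w_0,\dots,w_{\tau-1})$, Bayes' formula gives its conditional expectation as
$$\mathbb E_x H=\frac{\mathbb E[H\,\mathsf n(x-z_\tau)]}{\mathbb E[\mathsf n(x-z_\tau)]}.$$
The denominator is at least $(1-\gamma)\mathbb E\,\mathsf n(x-z_0)\ge C^{-1}e^{-|x|^2}$. With (2), this implies
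$$\mathbb P_x(N>s)\le Ce^{|x|^2-as},\qquad\text{hence}\qquad \mathbb E_xN^k\le C_k\langle x\rangle^{2k}.$$
Also $|\Delta_\tau|+|z_\tau|\le CN^{n+1}$, by (2) applied to both policies.

Now $\xi(x)=\mathbb E_x\Delta_\tau$ and $\phi(x)=\mathbb E_x\hat\pi(x-\Delta_\tau)$. Differentiating Bayes' formula gives
$$D\xi=\operatorname{Cov}_x(\Delta_\tau,z_\tau),\qquad D\phi=\mathbb E_xD\hat\pi(x-\Delta_\tau)+\operatorname{Cov}_x\big(\hat\pi(x-\Delta_\tau),z_\tau\big).$$
Similarly, $D^2\xi$ is the mixed third central moment of $(\Delta_\tau,z_\tau,z_\tau)$. The conditional moment bounds prove (8). $\square$

**Remark 1.** Suppose that $\pi\in\Pi^1$ satisfies $g^\pi(x)\cdot(u-\pi(x))\ge0$ for all $x$ and all $u\in\mathcal U$. Taking $u=\pi(x\pm s\xi(x))$ shows that $g^\pi\cdot D\pi\,\xi=0$, so (7) implies that $\pi$ is optimal. The lack of smoothness in Example 1 is therefore essential. Smoothness of each iterate does not by itself prevent training from approaching such a policy, which is why the uniformity in (8) matters.

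## 4 Convergence and Robustness of Perturbed Policy Gradient

### 4.1 The Network and the Main Result

The controller is a residual network with $L$ blocks of $M$ softmax units:
$$y_1=x,\qquad y_{l+1}=y_l+F_l\,\mathrm{sm}(W_ly_l+b_l),\qquad \pi_\theta(x)=\sum_{l=1}^LG_l\,\mathrm{sm}(W_ly_l+b_l). \tag{9}$$
Here $F_l\in\mathbb R^{n\times M}$, $G_l\in\mathbb R^{m\times M}$, $W_l\in\mathbb R^{M\times n}$ and $b_l\in\mathbb R^M$. Equivalently, a residual network acts on the augmented vector $(x,0)\in\mathbb R^{n+m}$, and its last $m$ coordinates form the action. All weights $\theta=(F_l,G_l,W_l,b_l)_{l\le L}$ are trained.

For the initialization $\theta_0$, draw independent keys $a_1,a_2,\ldots\sim\mathcal N(0,I_n)$ and fix a bandwidth $h>0$. In every block, set $F_l=0$ and $G_l=0$, let the $i$th row of $W_l$ be $a_i^\top/h^2$, and let $b_{l,i}=-|a_i|^2/(2h^2)$. The initial features are then
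$$\psi_i(y)=\frac{e^{-|y-a_i|^2/(2h^2)}}{\sum_{i'\le M}e^{-|y-a_{i'}|^2/(2h^2)}}.$$
The initial policy is zero, and its cost $J_0$ does not depend on the architecture.

The input constraint is enforced through the readouts. Let $\mathcal C$ consist of all $(G_l)_{l\le L}$ such that, for some probability vector $\alpha$, every column of $G_l$ lies in $\alpha_l\mathcal U$. If $\mathcal U$ is the ball of radius $U$, this says that the largest column norms of the $G_l$ sum to at most $U$.

Let $\mathcal P$ be the set of $\theta$ whose readouts lie in $\mathcal C$ and whose remaining weights are within Euclidean distance $1$ of their initial values. This set is compact and convex, and $\pi_\theta\in\Pi^1$ for every $\theta\in\mathcal P$.

Write $J(\theta)=J(\pi_\theta)$, and define $\nabla J(\theta)$ by
$$\nabla J(\theta)\cdot d=\ell_{\pi_\theta}(\partial_\theta\pi_\theta\,d).$$
On $\mathcal P$, the first two $\theta$-derivatives of $\pi_\theta(x)$ are bounded by a multiple of $\langle x\rangle^2$. By (3), there are $\Gamma,\Lambda>0$, depending on the architecture, such that for $\theta,\theta'\in\mathcal P$,
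$$|\nabla J(\theta)|\le\Gamma,\qquad |J(\theta')-J(\theta)-\nabla J(\theta)\cdot(\theta'-\theta)|\le\tfrac\Lambda2|\theta'-\theta|^2. \tag{10}$$
The algorithm is projected gradient descent with errors $e_j$:
$$\theta_{j+1}=\operatorname{Proj}_{\mathcal P}\big(\theta_j-\eta(\nabla J(\theta_j)+e_j)\big). \tag{11}$$

**Theorem 2.** *Let Assumption 1 hold, and let $\varepsilon>0$ and $\bar e\ge0$. There is $h_0>0$ such that, for each $h\in(0,h_0]$, the following holds almost surely over the keys. For every sufficiently large $M$ there is $L_0$, and for every $L\ge L_0$ there is $\eta_0>0$, with this property: whenever $0<\eta\le\eta_0$ and $\sup_j|e_j|\le\bar e$, there is an index $j^*\le21J_0/(\eta\varepsilon^2)$ such that*
$$J(\theta_j)\le J^*+\varepsilon+\frac\eta2\sum_{i=j^*}^{j-1}|e_i|^2\qquad\text{for all }j\ge j^*. \tag{12}$$
*In particular, with exact gradients all iterates from $j^*$ onward are $\varepsilon$-optimal among all causal controls.*

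The next two subsections transfer Theorem 1 to the weights.

### 4.2 Approximation by a Single Block

Let $\mathcal X$ be the set of pairs $(\xi,\phi)$ that satisfy (8), with $\phi$ a policy. Put $p=q+2$.

**Lemma 6.** *For every $\varepsilon'>0$ there is $h_0>0$ such that, for each $h\in(0,h_0]$, the following holds almost surely for all large $M$. There is a finite list of pairs $(\Xi,\Phi)\in\mathbb R^{n\times M}\times\mathbb R^{m\times M}$, with the columns of each $\Phi$ in $\mathcal U$, such that every $(\xi,\phi)\in\mathcal X$ satisfies*
$$\|(\Xi\psi-\xi,\ \Phi\psi-\phi)\|_p\le\varepsilon'$$
*for some pair in the list.*

**Proof.** By (8) and the Arzelà–Ascoli theorem, $\mathcal X$ is totally bounded in $\|\cdot\|_p$. Multiplying a pair by a smooth cutoff $\chi(x/R)$ with values in $[0,1]$, equal to one for $|x|\le R$, changes it by $O(R^{-2})$ in this norm. It also keeps $\phi$ in $\mathcal U$, since $0\in\mathcal U$. So it suffices to approximate finitely many compactly supported pairs.

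For these, take the columns of $\Xi$ and $\Phi$ to be $\xi(a_i)$ and $\phi(a_i)$. For $f=\xi$ or $f=\phi$, define
$$T_Mf=\sum_{i\le M}f(a_i)\psi_i,\qquad Tf(y)=\mathbb Ef\big(\kappa y+h\sqrt\kappa\,w\big),\qquad \kappa=\frac1{1+h^2}.$$
We have
$$|Tf(y)-f(y)|\le\operatorname{Lip}(f)\,\big(h^2|y|+h\sqrt n\big),\qquad D(T\xi)=\kappa\,T(D\xi).$$
Since $\xi$, $D\xi$ and $\phi$ are bounded and Lipschitz, $(T\xi,T\phi)\to(\xi,\phi)$ in $\|\cdot\|_1$ as $h\to0$. This determines $h_0$.

Now fix $h$. Divide the numerator and denominator of $T_Mf$ by $M$. Both are then averages of independent functions whose derivatives up to order two are uniformly bounded. By the strong law of large numbers and equicontinuity, they converge almost surely in $C^1$ on compact sets. The limiting denominator is positive, and the limiting quotient is $Tf$.

It remains to control large $y$. We have $|T_Mf|\le\|f\|_0$ and
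$$\nabla\psi_i=h^{-2}\psi_i\Big(a_i-\sum_{i'}\psi_{i'}a_{i'}\Big).$$
Lemma 2, with $t_i=|a_i-y|$, therefore gives
$$|D(T_Mf)(y)|\le\frac{2\|f\|_0}{h^2}\sum_i\psi_i(y)|a_i-y|\le\frac{2\|f\|_0}{h^2}\Big(|y|+\frac1M\sum_{i\le M}|a_i|\Big).$$
The last average is almost surely bounded in $M$. Since $p\ge2$, it follows that $(T_M\xi,T_M\phi)\to(T\xi,T\phi)$ in $\|\cdot\|_p$. $\square$

### 4.3 A PL Inequality in the Weights

**Proposition 1.** *Let $\beta>0$. For each sufficiently small $h$, almost surely for all large $M$, there are constants $C_0,\delta_0>0$, **independent of $L$**, with the following property. If $\theta\in\mathcal P$ and $r=|\theta-\theta_0|\le\delta_0$, then there is a direction $d$ such that the readouts of $\theta+d$ lie in $\mathcal C$ and*
$$J(\theta)-J^*\le\beta-\nabla J(\theta)\cdot d,\qquad |d|\le C_0\big(r+L^{-1/2}\big). \tag{13}$$

**Proof.** Apply Theorem 1 with $\varepsilon=\beta/3$. Then apply Lemma 6 with $\varepsilon'=\beta/(3C_p)$, where $C_p$ is the constant of Lemma 5. From now on, $C$ may depend on $h$, the $M$ keys and the finite list, but not on $L$ or $\theta$.

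Put $\pi=\pi_\theta$, and assume $r\le1$. By (7) and Lemma 5, some pair $(\Xi,\Phi)$ in the list satisfies
$$J(\theta)-J^*\le\tfrac{2\beta}3-\ell_\pi(D\pi\,\Xi\psi+\Phi\psi-\pi). \tag{14}$$

*Step 1: the leading blocks.* Write $\psi^l(y)=\mathrm{sm}(W_ly+b_l)$. Let $Y_l$ be the map $x\mapsto y_l$, and let
$$S_l=\sum_{i\le l}G_i\psi^i(Y_i)$$
be the partial output. The maps $\psi^l$ and their first two derivatives are bounded by $C$, and
$$\|\psi^l-\psi\|_1+\|D\psi^l-D\psi\|_1\le Cr. \tag{15}$$
For an integer $k\le L$ to be chosen, put
$$\sigma=\sum_{l\le k}(|F_l|+|G_l|)\le\sqrt{2k}\,r.$$
Differentiating $Y_{l+1}=Y_l+F_l\psi^l(Y_l)$ gives
$$|DY_{l+1}-I|\le(1+C|F_l|)\,|DY_l-I|+C|F_l|,$$
$$|D^2Y_{l+1}|\le(1+C|F_l|)\,|D^2Y_l|+C|F_l|\,|DY_l|^2.$$
If $\sigma\le1$, the discrete Gronwall inequality yields, for $l\le k$,
$$\|Y_{l+1}-\mathrm{Id}\|_0+\|DY_{l+1}-I\|_0+\|D^2Y_{l+1}\|_0+\|DS_l\|_0\le C\sigma. \tag{16}$$
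For small $\sigma$ we may therefore define
$$\xi_l=(DY_{l+1})^{-1}\,\Xi\psi^l(Y_l),\qquad \phi_l=\Phi\psi^l(Y_l)-DS_l\,\xi_l .$$
By (15) and (16),
$$\|(\xi_l-\Xi\psi,\ \phi_l-\Phi\psi)\|_p\le C(\sigma+r). \tag{17}$$

*Step 2: the direction.* Define $d$ by
$$d_{F_l}=\frac{\Xi}k\,\mathbf 1_{l\le k},\qquad d_{G_l}=\frac\Phi k\,\mathbf 1_{l\le k}-G_l,\qquad d_{W_l}=0,\qquad d_{b_l}=0.$$
The readouts of $\theta+d$ lie in $\mathcal C$, with $\alpha_l=k^{-1}\mathbf 1_{l\le k}$. Moreover,
$$|d|\le r+(|\Xi|+|\Phi|)/\sqrt k. \tag{18}$$

Write $\pi=S_l+H_l\circ Y_{l+1}$, where $H_l$ is the subnetwork formed by the blocks after $l$. For $l\le k$, the derivative of $\pi$ with respect to $F_l$ in the direction $\Xi$ is
$$DH_l(Y_{l+1})\,\Xi\psi^l(Y_l)=(D\pi-DS_l)\,\xi_l.$$
Since $\pi$ is linear in the readouts, we obtain the exact identity
$$\partial_\theta\pi_\theta\,d=\frac1k\sum_{l\le k}(D\pi\,\xi_l+\phi_l)-\pi. \tag{19}$$
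The later blocks enter only through $\pi$ and $D\pi$, so Lemma 5 applies however large their combined effect is. Together with (14) and (17), it gives
$$J(\theta)-J^*\le\tfrac{2\beta}3+C(\sigma+r)-\nabla J(\theta)\cdot d. \tag{20}$$

*Step 3: choice of $k$.* Take $\sigma_0\in(0,1]$ small enough for Step 1 and such that $2C\sigma_0\le\beta/3$, with $C$ from (20). Set $\delta_0=\sigma_0/2$ and
$$k=\min\big\{L,\ \lfloor\sigma_0^2/(2r^2)\rfloor\big\},$$
with $k=L$ if $r=0$. For $r\le\delta_0$ we have $k\ge1$, $\sigma\le\sigma_0$, and $k^{-1/2}\le L^{-1/2}+2r/\sigma_0$. Now (18) and (20) give (13). $\square$

### 4.4 Convergence of the Iterates

The function $1/r$ is not integrable at zero. By (13), a trajectory that stays suboptimal must therefore lower its cost by an amount of order $\log L$ before it can leave a fixed ball around $\theta_0$. For large $L$ this exceeds the initial cost.

**Proof of Theorem 2.** Apply Proposition 1 with $\beta=\varepsilon/2$. Choose $\delta\in(0,\min\{\delta_0,\frac12\}]$ such that
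$$2C_0\delta\le\tfrac12,\qquad 18C_0\delta\,\bar e\le\beta.$$
Then set
$$L_0=\delta^{-2}e^{18C_0J_0/\beta},\qquad \eta_0=\min\Big\{\frac1\Lambda,\ \frac{C_0L^{-1/2}}{\Gamma+\bar e}\Big\}.$$
We use the notation
$$s_j=\theta_{j+1}-\theta_j,\qquad \nu_j=\frac{|s_j|}\eta,\qquad r_j=|\theta_j-\theta_0|,\qquad \rho_j=C_0\big(r_j+L^{-1/2}\big).$$

The projection in (11) satisfies
$$\big(\nabla J(\theta_j)+e_j+s_j/\eta\big)\cdot(\theta'-\theta_{j+1})\ge0\qquad\text{for all }\theta'\in\mathcal P. \tag{21}$$
Taking $\theta'=\theta_j$ and using (10), we get for every $j$
$$J(\theta_{j+1})-J(\theta_j)\le-|s_j|\big(\tfrac12\nu_j-|e_j|\big)\le\tfrac\eta2|e_j|^2. \tag{22}$$

Suppose that $r_j\le\delta$ and $J(\theta_j)>J^*+\varepsilon$. Then
$$\rho_j\le2C_0\delta\le\tfrac12,\qquad |e_j|\le\frac\beta{9\rho_j}.$$
The direction $d$ of Proposition 1 has $|d|\le\rho_j$ and $r_j+|d|\le1$, so $\theta_j+d\in\mathcal P$. Taking $\theta'=\theta_j+d$ in (21) yields
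$$\beta\le-\nabla J(\theta_j)\cdot d\le(|e_j|+\nu_j)\rho_j+(\Gamma+\bar e)\eta\nu_j\le(|e_j|+2\nu_j)\rho_j.$$
Hence $\nu_j\ge4\beta/(9\rho_j)$ and $\frac12\nu_j-|e_j|\ge\beta/(9\rho_j)$. Substitute these in (22) and use $\rho_{j+1}\le\rho_j+C_0|s_j|$:
$$J(\theta_j)-J(\theta_{j+1})\ge\frac{\beta|s_j|}{9\rho_j}\ge\max\Big\{\frac\beta{9C_0}\log\frac{\rho_{j+1}}{\rho_j},\ \frac{4\eta\varepsilon^2}{81}\Big\}. \tag{23}$$

Let $j^*\le\infty$ be the first index with $J(\theta_{j^*})\le J^*+\varepsilon$. We show by induction that $r_j\le\delta$ for all $j<j^*$. This holds for $j=0$. If it holds up to some $j<j^*$, sum the first bound in (23) and use $J\ge0$:
$$\rho_{j+1}\le\rho_0\,e^{9C_0J_0/\beta}.$$
Since $\rho_0=C_0L^{-1/2}$ and $L\ge L_0$, this gives
$$r_{j+1}\le L^{-1/2}e^{9C_0J_0/\beta}\le\delta .$$

Thus (23) holds for every $j<j^*$. Its second bound gives $j^*\le81J_0/(4\eta\varepsilon^2)$. Summing (22) from $j^*$ proves (12). $\square$

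**Remark 2.** An arbitrary error level $\bar e$ can be tolerated because the blocks in (9) are not rescaled by the depth. By (13), the gradient at a suboptimal initialization is at least of order $\sqrt L$.

## 5 Application to the LQR Problem

Let $c(x,u)=x^\top Qx+u^\top Ru$ with $Q,R\succ0$. If the input is constrained and $A$ has spectral radius at most one, Theorem 2 applies directly, although the optimal policy is generally nonlinear.

Consider now the unconstrained problem with arbitrary $A$, and suppose that a gain $K_0$ is known for which $A-BK_0$ is Schur stable. Let $P$ be the positive definite solution of the discounted Riccati equation. The optimal control is $u=-K^*x$, where
$$K^*=\gamma(R+\gamma B^\top PB)^{-1}B^\top PA.$$
Denote its cost by $J_{\rm LQ}$. We train the controller
$$u=-K_0x+\pi_\theta(x),$$
where $\mathcal U$ is the ball of radius $U$.

**Corollary 1.** *For every $\varepsilon>0$ there is $U_0$ such that the following holds for each $U\ge U_0$. Choose the network and step size as in Theorem 2, with accuracy $\varepsilon/2$. Then (11) reaches a policy $\pi=\pi_{\theta_{j^*}}$ satisfying*
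$$J(\pi)-J_{\rm LQ}\le\varepsilon,\qquad \int\big|\pi(x)-K_0x+K^*x\big|^2d\mu_\pi\le\frac\varepsilon{\lambda_{\min}(R)}.$$
*With exact gradients, these bounds hold for all later iterates. Every iterate gives a closed loop with $\sup_t\mathbb E|x_t|^2<\infty$.*

**Proof.** In the input $v=u+K_0x$, the state matrix is $A-BK_0$ and the cost is a convex quadratic. Thus Assumption 1 holds. The moment bound follows from Schur stability and $|v|\le U$.

Let $x_t^*$ be the optimal unconstrained trajectory, and let $v_t^*=(K_0-K^*)x_t^*$. Since the optimal cost is finite and $Q\succ0$, we have $\sum_t\gamma^t\mathbb E|v_t^*|^2<\infty$.

The control $v_t=\operatorname{Proj}_{\mathcal U}v_t^*$ is causal, because the past noise can be recovered from past states and inputs. By dominated convergence,
$$\sum_t\gamma^t\mathbb E|v_t-v_t^*|^2\to0\qquad\text{as }U\to\infty.$$
Schur stability and Young's convolution inequality give the same convergence for the states. Hence the constrained optimal cost is at most $J_{\rm LQ}+\varepsilon/2$ for large $U$, and Theorem 2 yields the first bound.

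For the second, insert the optimal quadratic value function in (4) and complete the square:
$$J(\pi)-J_{\rm LQ}=\int\zeta^\top(R+\gamma B^\top PB)\,\zeta\,d\mu_\pi,\qquad \zeta(x)=\pi(x)-K_0x+K^*x. \qquad\square$$

## 6 Conclusions

Linear–convex stochastic control can have suboptimal local minima over nonlinear policies, yet its cost is gradient dominated once the input of the policy can be warped. Deep residual networks supply these warps throughout the descent. As a result, end-to-end projected policy gradient reaches any prescribed accuracy in every dimension, including for the LQR.

The guarantee is qualitative. The width is not estimated, and the depth bound is exponential in $C_0/\varepsilon$, where $C_0$ itself depends on $\varepsilon$. The proof uses nondegenerate Gaussian noise, the architecture (9) and the projection. It therefore does not recover the geometric rate of [18] for the noise-free scalar problem. Polynomial bounds on the depth, degenerate noise and networks without residual connections remain open.
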